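# The topological zeta function as an integral over valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological zeta function of a complex polynomial $f$ is defined by a formula on an embedded resolution, or as a specialization of $p$-adic or motivic zeta functions. To find an intrinsic definition has been an open problem. We construct an elementary integral on the Berkovich unit disc, and prove that the topological zeta function is the iterated integral of $|f|^s$ over the unit polydisc over the trivially valued field $\mathbb C$. The same integral yields the local and twisted zeta functions, those with differential forms, and the stringy Euler number.

## Introduction

**0.1.** For a polynomial $f$ over $\mathbb Q_p$, Igusa's zeta function is the integral $\int_{\mathbb Z_p^n}|f|^s\,|dx|$. A resolution of singularities is used to compute it, but not to define it.

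Now let $f\in\mathbb C[x_1,\dots,x_n]$ be non-constant. Denef and Loeser [DL1] introduced its *topological zeta function*
$$Z_{top}(f;s)=\sum_I\chi(E_I^\circ)\prod_{i\in I}\frac1{\nu_i+sN_i},$$
where the $E_I^\circ$ are the strata and the $(N_i,\nu_i)$ the numerical data of an embedded resolution; see §1. Here the resolution is part of the definition.

**0.2.** The result does not depend on the resolution. This was first shown by a limit of $p$-adic integrals [DL1], and later by specializing the motivic zeta function [DL2]. It also follows from weak factorization [AKMW]. Aluffi [Al] and de Fernex, Lupercio, Nevins and Uribe [FLNU] refined these constructions to Chern classes. In each approach one either works on a resolution or specializes a finer invariant, and Veys [Ve2, Problem 3.11] lists as an open problem to give an intrinsic definition of $Z_{top}$.

Our answer has the same form as Igusa's definition. It involves only valuations, roots of polynomials in one variable, and integrals over real intervals.

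**0.3.** Let $k$ be a complete valued field of residue characteristic zero. To a disc of radius $\rho$ in the Berkovich line over $k$, with field of definition $k'$, we assign the volume
$$\rho\cdot\frac{\text{residue degree of }k'/k}{\text{ramification index of }k'/k}.$$
These volumes determine Riemann sums on finite subtrees of the unit disc. A function is integrable if its Riemann sums become constant along a natural cofinal family of trees (Definition 2.4). We integrate first in $x_n$, over each valued field $\mathbb C(x_1,\dots,x_{n-1})$, then in $x_{n-1}$, and so on. The last integration is over $\mathbb C$ with its trivial valuation.

**0.4.** Our main result is the following (Theorem 4.3).

**Theorem.** *For $\Re(s)\ge0$ the integrals below exist, and*
$$Z_{top}(f;s)=\int_{|x_1|\le1}\cdots\int_{|x_n|\le1}|f|^s\,dx_n\cdots dx_1 .$$
*Integrating over $|x_i|<1$ gives the local zeta function at $0$. Inserting a factor $|g|$ gives the zeta function of $f$ and the form $g\,dx$. Restricting to the valuations $u$ for which $u(f)$ is divisible by $d$ in the value group gives the twisted zeta function $Z^{(d)}_{top}$.*

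We obtain Batyrev's stringy Euler number in the same way. Resolution of singularities and weak toroidalization are used in the proof, including the proof that the integrals exist, but they do not enter the definition. Independence of the coordinates is a consequence of the proof.

**0.5.** Several ingredients have precedents. Integration one variable at a time underlies the motivic theories [CL] and [HK]. Using roots of derivatives as centres of discs goes back to the cell decomposition of Cohen [Co] and Denef [De]. For trees of valuations with multiplicities see [FJ], and for clusters of roots see [DDMM]. Lebesgue measures on skeleta, normalized by a lattice, appear as limits of complex and $p$-adic volumes in [BJ] and [JN]. Our measures are signed, and they are not confined to one skeleton.

We define the integral in §2. In §3 we prove a Fubini theorem for sums on resolutions, and in §4 we compare the two.

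## 1. Valuations and zeta functions

**1.1.** Let $\omega=g\,dx$, where $g$ is a nonzero polynomial and $dx=dx_1\wedge\dots\wedge dx_n$. Take a log resolution $\pi$ of $\{fg=0\}\subset\mathbb A^n$. Let $E_i$ be the components of the total transform and the exceptional divisor, and let $N_i$ and $\nu_i-1$ be the orders of $\pi^*f$ and $\pi^*\omega$ along $E_i$. Put $E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{j\notin I}E_j$. For $d\ge1$,
$$Z^{(d)}_{top}(f,\omega;s)=\sum_{I:\ d\mid N_i\ \forall i\in I}\chi(E_I^\circ)\prod_{i\in I}\frac1{\nu_i+sN_i}.$$
We omit $d$ if $d=1$, and $\omega$ if $\omega=dx$. In the local version $Z^{(d)}_{top,0}$ one replaces $E_I^\circ$ by $E_I^\circ\cap\pi^{-1}\{0\}$. See [DL1], and [Ve1] for arbitrary $\omega$.

The *stringy Euler number* of a log terminal variety $X$ is $e_{st}(X)=\sum_I\chi(E_I^\circ)\prod_{i\in I}1/a_i$, where the $a_i$ are the log discrepancies on a log resolution [Ba].

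**1.2.** A *pair* is a smooth complete variety $Y$ with a simple normal crossings divisor $\partial Y$. Its *strata* are the connected components of the sets $E_I^\circ$ formed from the components of $\partial Y$. A stratum $Y_\sigma$ carries the open cone $\sigma=\mathbb R_{>0}^I$, with Lebesgue measure $dw$. For $I=\emptyset$ this is a point of mass one.

A *morphism of pairs* $p:Y\to B$ is a dominant morphism with $p^{-1}\partial B\subset\partial Y$. It maps each $Y_\sigma$ into a stratum $B_\tau$, and orders of vanishing define an integral linear map $p:\sigma\to\tau$.

A unimodular subdivision of the cones defines a *toric modification* of $Y$. If $\sigma_1\subset\sigma$ is one of the new cones, its stratum is a bundle over $Y_\sigma$ whose fibre is a torus of dimension $\dim\sigma-\dim\sigma_1$.

We need the local form of the change of variables formula.

**Theorem** [Ba], [Al], [FLNU]. *Let $\pi:Y'\to Y$ be a birational morphism of pairs and let $y\in Y_\sigma$. Choose $a_i>0$ for the components $E_i$ through $y$. Let $a'_j$ be the log discrepancies of the components of $\partial Y'$ with respect to $(Y,\sum(1-a_i)E_i)$. Then*
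$$\sum_{\sigma'}\chi(Y'_{\sigma'}\cap\pi^{-1}\{y\})\prod_{j\in\sigma'}\frac1{a'_j}=\prod_{i\in\sigma}\frac1{a_i}.$$

By weak factorization this reduces to one blowing-up. In that case the strata above $y$ with nonzero Euler characteristic satisfy the condition "$d$ divides all $N_j$" exactly when $Y_\sigma$ does. So all invariants in 1.1 can be computed on any log resolution, with any larger normal crossings boundary.

**1.3.** Let $F$ be a finitely generated extension of $\mathbb C$. We write $\operatorname{Val}F$ for the set of *Abhyankar valuations* $v:F^*\to\mathbb R$ that are trivial on $\mathbb C$. These are the valuations whose value group $\Gamma_v$ and residue field $\kappa(v)$ satisfy
$$\operatorname{rank}\Gamma_v+\operatorname{trdeg}\kappa(v)=\operatorname{trdeg}F.$$
The trivial valuation is one of them, and the property is preserved by restriction and by finite extension. We put $|g|=\exp(-v(g))$, and we write $\mathcal H(v)$ for the completion.

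For a finite extension $u|v$ of valued fields put
$$\theta(u/v)=\frac{[\kappa(u):\kappa(v)]}{[\Gamma_u:\Gamma_v]}.$$
If $L/F$ is finite and $\varphi$ is a function on $\operatorname{Val}L$, its *trace* is
$$(\operatorname{Tr}_{L/F}\varphi)(v)=\sum_{u|v}\theta(u/v)\varphi(u).$$

A point $w$ of a cone $\sigma$ of a pair $Y$ defines a monomial valuation $v_w\in\operatorname{Val}\mathbb C(Y)$. We call $w$ and $v_w$ *generic on $Y$* if the coordinates of $w$ are linearly independent over $\mathbb Q$. Then $\Gamma_{v_w}=\bigoplus\mathbb Zw_i$ and $\kappa(v_w)=\mathbb C(Y_\sigma)$. Every $v\in\operatorname{Val}F$ is generic on some pair [JM, §3].

**1.4. Lemma.** *Let $p:Y\to B$ be a generically finite morphism of pairs, and let $v$ be generic on $B$ with cone $\tau$. Every extension $u$ of $v$ is generic on $Y$, say with cone $\sigma$. The residue degree of $u|v$ is the degree of $Y_\sigma\to B_\tau$, and the ramification index is $|\det(\sigma\to\tau)|$.*

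*Proof.* Put $r=\dim\tau$. The centre of $u$ dominates $B_\tau$, so its codimension is at most $r$. There the local equations of $\partial B$ are units times monomials in those of $\partial Y$, and their values have rank $r$. Hence exactly $r$ components of $\partial Y$ contain the centre, and their equations have independent values. So $u$ is monomial and generic. The last assertion follows from 1.3. $\square$

**1.5.** Finally we recall weak toroidalization.

**Theorem** [AK], [ADK, Theorem 1.1]. *Let $X\to B$ be a dominant morphism of projective complex varieties, and let $X^\circ\subset X$ be dense and open. There are projective birational models $X'\to X$ and $B'\to B$ that are pairs, such that $X'\to B'$ is a toroidal morphism of pairs and $X'\setminus\partial X'$ maps isomorphically onto an open part of $X^\circ$.*

Such a morphism is log smooth. Log smoothness is preserved by base change of fine and saturated log schemes, and by toric modifications [Ka].

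## 2. One variable

**2.1.** Fix $v\in\operatorname{Val}F$, and let $\bar k$ be an algebraic closure of $k=\mathcal H(v)$. For $a\in\bar k$ with $|a|\le1$ and $0<\rho\le1$, the formula
$$\Bigl|\sum_j b_j(x-a)^j\Bigr|=\max_j|b_j|\rho^j$$
defines a valuation $\eta(a,\rho)$ on $F(x)$. These are exactly the elements of $\operatorname{Val}F(x)$ that extend $v$ and satisfy $|x|\le1$; see [Be, §1.4]. We denote their set by $\mathbb D_v$.

Let $\Delta(a,\rho)$ and $\Delta^-(a,\rho)$ be the closed and the open disc in $\bar k$. We regard the radius as part of the data, which matters when $v$ is trivial. The points of $\mathbb D_v$ correspond to the Galois orbits of closed discs. For an open or closed disc $\Delta$ of radius $\rho$, let $k_\Delta$ be the fixed field of its stabilizer in $\operatorname{Gal}(\bar k/k)$. We put
$$\operatorname{vol}\Delta=\rho\,\theta(k_\Delta/k).$$

**2.2.** Let $P\in F[x]$ be monic, and suppose that the set $S$ of its roots in the unit disc of $\bar k$ is not empty. The points $\eta(a,\rho)$ with $a\in S$ form a finite tree $T_P\subset\mathbb D_v$. We give it a signed measure $\mu_P$ as follows.

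On an edge, $\mu_P$ is $\theta(k_{\Delta(a,\rho)}/k)\,d\rho$. At the point corresponding to $\Delta=\Delta(a,\rho)$, it has in addition the mass
$$\operatorname{vol}\Delta-\sum\operatorname{vol}\Delta^-.$$
Here $\Delta^-$ runs over the open discs of radius $\rho$ in $\Delta$ that meet $S$, up to conjugation over $k_\Delta$. This mass is zero at all but finitely many points.

Thus, for every disc that meets $S$, the part of $T_P$ inside it has measure equal to the volume of the disc. In particular, if $P$ divides $P'$, the retraction $T_{P'}\to T_P$ carries $\mu_{P'}$ to $\mu_P$.

A *cluster* is a nonempty intersection of $S$ with a closed disc. A *centre* of a cluster is an element of it that is fixed by its stabilizer. We call $P$ *centred* if every cluster has a centre. If $a$ is a centre of $S\cap\Delta$, then $k_\Delta=k(a)$.

**2.3. Lemma.** (1) *Every monic polynomial divides a centred one.*

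(2) *Let $a$ be a centre of $S\cap\Delta(a,\rho)$. Suppose that the roots $c$ with $|c-a|=\rho$ lie in exactly $m\ge1$ open discs of radius $\rho$. Let $e$ be the order of $\rho$ in $\mathbb R_{>0}/|k(a)^*|$, and take $b\in k(a)$ with $|b|=\rho^e$. Then the elements $(c-a)^e/b$ have exactly $m/e$ different residues, and*
$$\mu_P\{\eta(a,\rho)\}=-\theta(k(a)/k)\,\rho\,m/e^2 .$$

*Proof.* (1) Multiply the polynomial by $x$, and take the product of the result and all its non-constant derivatives, normalized to be monic. Suppose that one of these factors $Q$ has $l\ge1$ roots in a closed disc, counted with multiplicity. Nonzero integers have absolute value one, so by the Newton polygon $Q^{(l-1)}$ has exactly one root in that disc. This root is a centre.

(2) Since $\theta$ is multiplicative, we may assume that $k(a)=k$ and $a=0$. The volumes of $\Delta(0,\rho)$ and $\Delta^-(0,\rho)$ cancel. Consider $\Delta^-=\Delta^-(c,\rho)$ with $|c|=\rho$. The average of the conjugates of $c$ under the stabilizer lies in $\Delta^-$, so we may choose $c$ with $k(c)=k_{\Delta^-}$.

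Let $l$ be the degree over $\kappa(v)$ of the residue of $c^e/b$. Then $k(c)/k$ has ramification index at least $e$ and residue degree at least $l$. On the other hand, each of the $l$ conjugate residues belongs to at most $e$ open discs. So the orbit of $\Delta^-$, which has $[k(c):k]$ elements, has at most $el$ elements.

Equality therefore holds everywhere. The orbit consists of $el$ discs, accounts for $l$ residues, and has $\operatorname{vol}\Delta^-=\rho\,l/e=\rho\cdot el/e^2$. Now sum over the orbits. $\square$

**2.4. Definition.** A function $\varphi:\mathbb D_v\to\mathbb C$ is *integrable* if there is a monic $P_0\in F[x]$ such that $\int_{T_P}\varphi\,d\mu_P$ exists and has the same value for all centred multiples $P$ of $P_0$. We denote this value by
$$\int_{|x|\le1}\varphi\,dx .$$
By Lemma 2.3(1) it is well defined and linear in $\varphi$.

Put $F_j=\mathbb C(x_1,\dots,x_j)$ and $\mathbb D^j=\{u\in\operatorname{Val}F_j:\ |x_1|,\dots,|x_j|\le1\}$. The fibre of $\mathbb D^j\to\mathbb D^{j-1}$ over $v$ is $\mathbb D_v$, and $\mathbb D^0$ is a point. For a function $\varphi$ on $\mathbb D^n$ we put
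$$\int_{\mathbb D^n}\varphi\,dx=\int_{|x_1|\le1}\cdots\int_{|x_n|\le1}\varphi\,dx_n\cdots dx_1,$$
provided that at each stage the integrand is integrable on every fibre.

**2.5.** *Examples.* By 2.2, a function that factors through the retraction of $\mathbb D_v$ onto some $T_P$ can be integrated on $T_P$.

(1) Let $F=\mathbb C$ and $f=\prod_{i=1}^r(x-a_i)^{N_i}$. The tree has $r$ edges, which meet in a point of mass $1-r$. So
$$\int_{|x|\le1}|f|^s\,dx=1-r+\sum_i\int_0^1\rho^{sN_i}d\rho=1-r+\sum_i\frac1{1+sN_i}.$$

(2) Let $g\in F^*$ with $R=|g|^{1/2}<1$, and take $P=z(z^2-g)$. Put $c=2$ if $v(g)\in2\Gamma_v$, and $c=\frac12$ otherwise. The edges towards $\pm\sqrt g$ have total density $c$, and the mass at $\eta(0,R)$ is $-cR$. Hence
$$\begin{aligned}\int_{|z|<1}|z^2-g|^s\,dz&=\int_0^1\max(\rho,R)^{2s}d\rho+c\int_0^R(\rho R)^sd\rho-cR^{2s+1}\\&=\frac1{2s+1}+\Bigl(\frac{2s}{2s+1}-\frac{cs}{s+1}\Bigr)|g|^{s+1/2}.\end{aligned}$$

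(3) For the cusp take $g=x^3$ in (2). Then $c=\frac12$, and integration over $|x|<1$ gives the familiar expression $\dfrac{4s+5}{(s+1)(6s+5)}$.

**2.6.** *Note.* The weight $c$ depends on divisibility in the value group. So, from three variables on, the partial integrals need not factor through a finite tree. This is why we require centres.

For instance, let $v$ be a $t$-adic valuation on $F=\mathbb C(t)$. Put $\varphi(u)=2$ if $u(t)\in2\Gamma_u$, and $\varphi(u)=\frac12$ otherwise. Multiplying any $P$ by $(x-a)^2-t$, with $a\in\mathbb C$ general, increases $\int\varphi\,d\mu_P$ by $\frac32|t|^{1/2}$. Multiplying also by $x-a$ restores the original value.

## 3. Sums on pairs

**3.1.** A *field of level $j$* is a finite extension $M$ of $F_j$. A pair $Y$ with function field $M$ is *adapted* to a finite set $G\subset M^*$ if the elements of $G$, the functions $x_1,\dots,x_j$ and the form $dx_1\wedge\dots\wedge dx_j$ have neither zeros nor poles outside $\partial Y$.

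On an adapted pair put $A(v_w)=\sum\nu_iw_i$, where $\nu_i-1$ is the order of this form along $E_i$. This is the usual log discrepancy function on $\operatorname{Val}M$, and it is independent of $Y$ [JM, §5]. It is unchanged under finite extension, since in Lemma 1.4 the map $p$ is log étale at the generic point of $Y_\sigma$.

A function on $\operatorname{Val}M$ is *elementary* if it is a Borel function of $u(g_1),\dots,u(g_m)$ for some $g_i\in M^*$. A pair is adapted to the function if it is adapted to the $g_i$.

Let $L$ have level $n$. An elementary function $\varphi$ on $\operatorname{Val}L$ is *moderate* if

- it vanishes outside the set where $|x_1|,\dots,|x_n|\le1$, and
- $|\varphi|\le C|J|^{-c}$ for some $C,c\ge0$ and $J\in L^*$ such that $c\,u(J)<A(u)$ for all nontrivial $u$ in that set.

For bounded $\varphi$ one can take $c=0$. On each cone of an adapted pair, $\varphi\exp(-A)$ then decays exponentially. Moderate functions remain moderate after pullback to a finite extension, and after multiplication by a bounded elementary function.

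**3.2.** Let $F\subset M$ be fields of levels $i\le j$, and let $v\in\operatorname{Val}F$. An adapted pair $Y$ of $M$ lies *over $v$* if there is a morphism $p:Y\to B$ to a pair of $F$ on which $v$ is generic. Such pairs exist by resolution of singularities.

Write $v=v_w$ with $w\in\tau$. For a cone $\sigma$ above $\tau$ put $\chi_\sigma=\chi(Y_\sigma\cap p^{-1}\{b\})$, with $b\in B_\tau$ general. For a function $\psi$ on $\operatorname{Val}M$ we define
$$R_Y(\psi)(v)=\sum_{\chi_\sigma\ne0}\chi_\sigma\int_{\sigma\cap p^{-1}\{w\}}\psi(v_{w'})\exp\bigl(A(v)-A(v_{w'})\bigr)\frac{dw'}{dw},$$
whenever the integrals converge absolutely. Since $w$ lies on no rational hyperplane, only cones whose linear map to $\tau$ has full rank contribute. For those, $dw'/dw$ denotes the quotient of the Lebesgue measures. All the valuations $v_{w'}$ that occur extend $v$.

The following properties hold for arbitrary $\psi$.

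(a) The sum does not depend on $B$. Indeed, by Lemma 1.4 a birational morphism of bases is birational on the stratum of $v$ and unimodular on its cone.

(b) If $M/F$ is finite, then $R_Y(\psi)=\operatorname{Tr}_{M/F}\psi$. This is again Lemma 1.4.

(c) Toric modifications of $Y$ do not change the sum. The new cones of full dimension keep their strata and cover the fibre up to a null set. The other new cones have $\chi_\sigma=0$.

**3.3. Proposition.** *Let $F\subset L$ with $L$ of level $n$, and let $\varphi$ be moderate. Then $R_Y(\varphi)(v)$ is the same for all pairs $Y$ over $v$ adapted to $\varphi$.*

We denote this value by $I_{L/F}(\varphi)(v)$.

*Proof.* It suffices to treat a birational morphism of pairs $\pi:Y'\to Y$. On a cone $\sigma'$ above $\sigma$ we have $A(v_{w'})=A(v_{\pi w'})+\delta(w')$, where $\delta$ is the log discrepancy with respect to $(Y,\partial Y)$. By uniqueness of the Laplace transform, Theorem 1.2 says that
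$$\sum_{\sigma'}\chi(Y'_{\sigma'}\cap\pi^{-1}\{y\})\,\pi_*\bigl(\exp(-\delta)\,dw'\bigr)$$
is Lebesgue measure on $\sigma$, for every $y\in Y_\sigma$. Integrate this over $Y_\sigma\cap p^{-1}\{b\}$ with respect to the Euler characteristic. We find that $\sum_{\sigma'}\chi_{\sigma'}\pi_*(\exp(-\delta)\,dw')$ is $\chi_\sigma$ times Lebesgue measure.

This identity restricts to the fibre over $w$. To see this, multiply it by a continuous function with compact support in $\sigma$ and push it forward to $\tau$. Outside finitely many rational hyperplanes, the densities of both sides are the fibre integrals, and these are continuous. So they agree at $w$.

Finally $\varphi(v_{w'})=\varphi(v_{\pi w'})$, because $Y$ is adapted to $\varphi$. $\square$

**3.4. Lemma.** *Let $q:Z\to Y$ be a log smooth morphism of pairs, and let $Z_\xi$ be a stratum above $Y_\sigma$. Then $\chi_{\xi/\sigma}=\chi(Z_\xi\cap q^{-1}\{y\})$ is independent of $y\in Y_\sigma$. It vanishes unless $\xi\to\sigma$ has rank $\dim\sigma$.*

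*Proof.* The map $q^*\Omega^1_Y(\log\partial Y)\to\Omega^1_Z(\log\partial Z)$ is injective on fibres. Restricting to forms without residues, we see that every stratum above $Y_\sigma$ is submersive over $Y_\sigma$. By Thom's first isotopy lemma, $Z_\xi\to Y_\sigma$ is a locally trivial fibration.

Suppose that the rank is smaller than $\dim\sigma$. Choose a toric modification $Y_1$ of $Y$ for which $q(\xi)$ is a union of cones, and a toric modification $Z_1$ of $Z$ that maps to $Y_1$. Then $Z_1\to Y_1$ is log smooth. A new cone $\xi_1\subset\xi$ of full dimension has stratum $Z_\xi$, and it maps to a cone $\sigma_1\subset\sigma$ of smaller dimension than $\sigma$. By the first part, $Z_\xi\cap q^{-1}\{y\}$ is a locally trivial fibration over a torus of positive dimension. $\square$

**3.5. Proposition.** *Let $K\subset L$ with $L$ of level $n$, and let $\varphi$ be moderate. There is a finite set $G\subset K^*$ with the following property.*

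*Let $K'/K$ be finite, let $L'$ be a factor of $L\otimes_KK'$, and let $v$ belong to $\operatorname{Val}F'$ for a subfield $F'\subset K'$ of some level. Let $\psi$ be a bounded elementary function on $\operatorname{Val}K'$. Then for every pair $Y$ of $K'$ over $v$ that is adapted to $G$ and $\psi$,*
$$I_{L'/F'}(\psi\varphi)(v)=R_Y\bigl(\psi\,I_{L'/K'}(\varphi)\bigr)(v).$$

*Proof.* By Theorem 1.5 there is a log smooth model $Z_0\to Y_0$ of $L/K$ with $Z_0$ adapted to $\varphi$. Embed $Y_0$ in a projective space, with nonzero coordinates $y_j$. Take a form $h$ of degree $m$, nonzero on $Y_0$, that vanishes on $\partial Y_0$ and on the divisor of the differential form attached to $K$ in 3.1. Let $G$ consist of the $y_j/y_0$ and of $h/y_0^m$.

If $Y$ is adapted to $G$, then a toric modification of $Y$ maps to $Y_0$ as a pair, and this map is étale outside the boundary. By 3.2(c) we may replace $Y$ by that modification. Take the fine and saturated base change of $Z_0$, its component with function field $L'$, and a toric resolution. We obtain a log smooth morphism $q:Z\to Y$, with $Z$ adapted to $\psi\varphi$.

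Compute the left hand side on $Z$. For $\xi$ above $\sigma$ we have $\chi_\xi=\chi_{\xi/\sigma}\chi_\sigma$. By Lemma 3.4, only maps $\xi\to\sigma$ of full rank contribute. So the ordinary Fubini theorem gives $R_Y(\psi\Psi)(v)$, where for $w'\in\sigma$
$$\Psi(v_{w'})=\sum_\xi\chi_{\xi/\sigma}\int_{\xi\cap q^{-1}\{w'\}}\varphi(v_{w''})\exp\bigl(A(v_{w'})-A(v_{w''})\bigr)\frac{dw''}{dw'}.$$
For generic $w'$ this is $I_{L'/K'}(\varphi)(v_{w'})$.

It remains to note that almost every $w'\in\sigma\cap p^{-1}\{w\}$ is generic. Indeed, a rational linear form that vanishes on this fibre comes from a rational form on $\tau$ that vanishes at $w$, and is therefore zero. $\square$

**3.6. Corollary.** *Let $F\subset L$ with $L$ of level $n$. Let $F'/F$ be finite, and let $v'\in\operatorname{Val}F'$ extend $v$. Suppose that a moderate function $\varphi'$ is given on each factor $L'$ of $L\otimes_FF'$. For $u\in\operatorname{Val}L$ above $v$ put*
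$$\varphi^\sharp(u)=\sum_{u'}\theta(u'/u)\varphi'(u'),$$
*where $u'$ runs over the valuations of the factors that extend both $u$ and $v'$. Then*
$$\theta(v'/v)\sum_{L'}I_{L'/F'}(\varphi')(v')=R_Y(\varphi^\sharp)(v)$$
*for all pairs $Y$ of $L$ over $v$ that are adapted to a suitable finite set.*

*Proof.* If $v$ has other extensions to $F'$, use weak approximation to choose $t\in F'$ whose value is positive at $v'$ and negative at the others. Multiply $\varphi'$ by the indicator function of $|t|<1$. This changes neither side. Now both sides equal $\sum_{L'}I_{L'/F}(\varphi')(v)$, by Proposition 3.5 and 3.2(b), applied to $F\subset F'\subset L'$ and to $F\subset L\subset L'$. $\square$

## 4. Arbitrary dimension

**4.1. Proposition.** *Let $\varphi$ be moderate on a field $L$ of level $n$. Put $F=F_{i-1}$, $x=x_i$ and $K=F(x)$. For every $v\in\mathbb D^{i-1}$, the function $\Phi=I_{L/K}(\varphi)$ is integrable on $\mathbb D_v$, and*
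$$\int_{|x|\le1}\Phi\,dx=I_{L/F}(\varphi)(v).$$

*Proof.* Take $G\subset K^*$ as in Proposition 3.5, with $x\in G$. Let $P_0$ be the product of the monic numerators and denominators of its elements, and let $P$ be any centred multiple of $P_0$.

Choose one cluster $\mathfrak c$ in each Galois orbit, and a centre $a$ of $\mathfrak c$. Let $U_{\mathfrak c}$ be the interval of those $\rho\in(0,1]$ for which $S\cap\Delta(a,\rho)=\mathfrak c$. Then $T_P$ is the disjoint union of the segments
$$T_{\mathfrak c}=\{\eta(a,\rho):\rho\in U_{\mathfrak c}\}.$$
We will (1) split $I_{L/F}(\varphi)(v)$ into one term for each $\mathfrak c$, and (2) identify that term with the integral over $T_{\mathfrak c}$.

(1) Put $F'=F(a)$, with the valuation $v'$ induced from $\bar k$. Put $K'=F'(x)$ and $z=x-a$, and write $P=\sum b_jz^j$. On the extensions of $v'$ to $K'$, let $\psi_{\mathfrak c}$ be the indicator function of the conditions
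$$|z|\in U_{\mathfrak c},\qquad |P|=\max_j|b_j|\,|z|^j.\tag{$*$}$$
Each nonzero endpoint of $U_{\mathfrak c}$ has a power in $|F^*|$. So $\psi_{\mathfrak c}$ is the restriction of a bounded elementary function, which we denote in the same way. The second condition in $(*)$ says that no root of $P$ is closer to $x$ than $a$ is.

Let $u$ be a valuation of $L$ or of $K$ above $v$, with $|x|\le1$. Embed $\bar k$ in an algebraic closure of $\mathcal H(u)$. The common extensions of $u$ and $v'$ correspond to the $k$-conjugates $a'$ of $a$, up to conjugation over $\mathcal H(u)$. Since $a$ is a centre, the $a'$ correspond bijectively to the conjugates of $\mathfrak c$. Condition $(*)$ holds for $a'$ exactly when the corresponding cluster is the set of roots nearest to $x$.

Hence $(*)$ holds for exactly one $\mathfrak c$ and one $a'$. By uniqueness, this $a'$ is fixed by the Galois group of $\mathcal H(u)$. So the corresponding extension $u'$ satisfies $\mathcal H(u')=\mathcal H(u)$.

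It follows that $\sum_{\mathfrak c}(\psi_{\mathfrak c}\varphi)^\sharp=\varphi$ above $v$. Corollary 3.6 and Proposition 3.5 now give
$$I_{L/F}(\varphi)(v)=\sum_{\mathfrak c}\theta(k(a)/k)\,R_Y(\psi_{\mathfrak c}\Phi')(v').\tag{$**$}$$
Here $\Phi'=\sum_{L'}I_{L'/K'}(\varphi)$, where $L'$ runs over the factors of $L\otimes_KK'$. In each term we may take for $Y$ any pair of $K'$ over $v'$ that is adapted to $G$ and $\psi_{\mathfrak c}$.

For $\rho\in U_{\mathfrak c}$, let $\eta'_\rho$ be the valuation $\eta(a,\rho)$ on $K'$. It satisfies $(*)$, so it has the same completion as its restriction to $K$. Apply Corollary 3.6 to $K'/K$ and $\eta'_\rho$. Then $\varphi^\sharp=\varphi$, and we obtain
$$\Phi'(\eta'_\rho)=\Phi(\eta(a,\rho)).$$

(2) Fix $\mathfrak c$. Choose a pair $B$ of $F'$ on which $v'=v_w$ is generic, with cone $\tau$. We take it adapted to the nonzero elements among the following: $a$, the $b_j$, the constants defining $U_{\mathfrak c}$, and the constants and coefficients in the factorizations of $P$ and of the elements of $G$ into monic irreducible polynomials.

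Give $B\times\mathbb P^1$ the boundary $(\partial B\times\mathbb P^1)\cup\{z=0,\infty\}$. Let $Y_1$ be a toric modification on each cone of which the values of the nonzero terms $b_jz^j$ are totally ordered. Let $W\subset Y_1$ be the closure of the zero set of $P$ outside the boundary. We take for $Y$ a log resolution of $\partial Y_1\cup W$ that is an isomorphism outside $W$. It is adapted to $G$ and $\psi_{\mathfrak c}$.

The cones of $Y_1$ above $\tau$ subdivide $\tau\times\mathbb R$. The point $(w,\gamma)$ corresponds to the valuation $\eta(a,\rho)$ on $K'$ with $\rho=\exp(-\gamma)$, and there $A=A(v')+\gamma$. Near each stratum we have $P=b_jz^j\tilde P$, where $b_jz^j$ is a dominant term and $\tilde P$ is regular. There are two kinds of cones that meet $\{w\}\times\mathbb R$.

- *The cone meets it in an interval.* Its stratum is isomorphic to $B_\tau$, and $\tilde P=1$ on it. The quotient measure is $d\gamma$. So the measure in $R_Y$ is $\exp(-\gamma)\,d\gamma$, which is $d\rho$.

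- *The cone meets it in one point.* We use the notation $e,b,m$ of Lemma 2.3(2), with $m=0$ if no root is at distance $\rho$ from $a$. The cone maps to $\tau$ with index $e$, so the quotient measure is $1/e$. The generic fibre of its stratum is a one-dimensional torus, with the residue of $z^e/b$ as coordinate. By Lemma 2.3(2), $\tilde P$ has exactly $m/e$ distinct zeros on it. Their complement has Euler characteristic $-m/e$, so the mass in $R_Y$ is $-\rho\,m/e^2$.

In both cases $\tilde P$ is not identically zero on the stratum, and hence is a local equation of $W$. So the second condition in $(*)$ says that the centre of the valuation is not in $W$. The strata of $Y$ above $W$ therefore do not contribute to $(**)$, and the remaining ones are those just described.

After multiplication by $\theta(k(a)/k)$, the measures we found are exactly $\mu_P$ on $T_{\mathfrak c}$, by Lemma 2.3(2). Thus $(**)$ reads
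$$I_{L/F}(\varphi)(v)=\int_{T_P}\Phi\,d\mu_P.$$
This holds for every centred multiple $P$ of $P_0$. $\square$

**4.2. Theorem.** *Let $L/F_n$ be finite and let $\varphi$ be moderate on $\operatorname{Val}L$. Then the integral below exists, and for every pair $Y$ of $L$ adapted to $\varphi$,*
$$\int_{\mathbb D^n}\operatorname{Tr}_{L/F_n}\varphi\,dx=\sum_\sigma\chi(Y_\sigma)\int_\sigma\varphi(v_w)\exp(-A(v_w))\,dw .$$

*Proof.* By 3.2(b) the integrand is $I_{L/F_n}(\varphi)$. Applying Proposition 4.1 for $i=n,\dots,1$, we arrive at $I_{L/\mathbb C}(\varphi)$, which is the right hand side. $\square$

*Note.* A polynomial automorphism of $\mathbb A^n$ preserves $\mathbb D^n$ and $A$. So the integral of a bounded elementary function on $\mathbb D^n$ depends neither on the coordinates nor on their order.

**4.3. Theorem.** (a) *Let $f$ and $\omega=g\,dx$ be as in 1.1, and let $\Re(s)\ge0$. Then*
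$$Z_{top}(f,\omega;s)=\int_{\mathbb D^n}|f|^s|g|\,dx .$$

(b) *Put $\varepsilon_d(u)=1$ if $u(f)\in d\,\Gamma_u$, and $\varepsilon_d(u)=0$ otherwise. Then*
$$Z^{(d)}_{top}(f,\omega;s)=\int_{\mathbb D^n}\varepsilon_d\,|f|^s|g|\,dx .$$
*In* (a) *and* (b), *restriction to $|x_1|,\dots,|x_n|<1$ gives the local zeta functions at $0$.*

(c) *Let $X$ be an affine log terminal variety such that $\mathcal O(mK_X)$ has a generator $\Omega$. Let $(x_1,\dots,x_n):X\to\mathbb A^n$ be finite and surjective, and write $(dx)^{\otimes m}=J\Omega$. Then*
$$e_{st}(X)=\int_{\mathbb D^n}\operatorname{Tr}_{\mathbb C(X)/F_n}\bigl(|J|^{-1/m}\bigr)\,dx .$$

*Proof.* (a) Let $\varphi$ be $|f|^s|g|$ on $\mathbb D^n$ and zero elsewhere. Apply Theorem 4.2 with a pair $Y$ that maps to $(\mathbb P^1)^n$. A cone lies in $\mathbb D^n$ if its stratum lies above $\mathbb A^n$, and is disjoint from $\mathbb D^n$ otherwise. In the first case its integral is
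$$\int_{\mathbb R_{>0}^I}\exp\Bigl(-\sum_{i\in I}(\nu_i+sN_i)w_i\Bigr)dw=\prod_{i\in I}\frac1{\nu_i+sN_i},$$
with $\nu_i$ as in 1.1. The conditions $|x_j|<1$ select the strata above $0$.

(b) Let $N$ be the largest integer with $u(f)\in N\Gamma_u$, or $N=0$ if $u(f)=0$. For $l\ge1$, let $t_l$ be the sum of the traces of the function $1$ from the factors of $F_n[z]/(z^l-f)$. Every extension of $u$ to one of these factors has ramification index $l/\gcd(l,N)$, and the local degrees add up to $l$. Hence $t_l(u)=\gcd(l,N)^2/l$. With $\mu$ the Möbius function, inversion gives
$$\sum_{l\mid d}\mu(d/l)\,l\,t_l=d^2\prod_{p\mid d}(1-p^{-2})\cdot\varepsilon_d ,$$
where $p$ runs over primes.

By Theorem 4.2 and Proposition 3.5, the integral of $t_l\varphi$ exists, and it equals $R_Y(t_l\varphi)$ for all pairs $Y$ of $F_n$ adapted to a suitable finite set. By linearity the same holds for $\varepsilon_d\varphi$. At a generic point of a cone, $\varepsilon_d=1$ exactly when $d$ divides all the $N_i$. We conclude as in (a).

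(c) A valuation of $\mathbb C(X)$ has a centre on $X$ exactly when all $|x_j|\le1$. For such a valuation, $A(u)-u(J)/m$ is the log discrepancy over $X$, which is positive if $u$ is nontrivial. So $|J|^{-1/m}$, extended by zero, is moderate. The right hand side of Theorem 4.2 is then the defining formula of $e_{st}(X)$. $\square$

The stringy Euler number satisfies inclusion–exclusion for open coverings, so (c) determines it for every log terminal variety.

**4.4.** *Example.* Let $g(0)=0$. In Example 2.5(2) we have $c=\frac12+\frac32\varepsilon_2$, with $\varepsilon_2$ formed for $g$. Integrating over the remaining variables gives
$$Z_{top,0}(z^2-g;s)=\frac1{2s+1}+\frac{s(2s+3)}{2(s+1)(2s+1)}\,Z_{top,0}\bigl(g;s+\tfrac12\bigr)-\frac{3s}{2(s+1)}\,Z^{(2)}_{top,0}\bigl(g;s+\tfrac12\bigr).$$
This is the suspension formula of [ACLM], obtained here from an integral over a tree with one branch point. The twisted zeta function appears because the volume of a disc around $\sqrt g$ depends on whether $\sqrt g$ is ramified.

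## References

[ADK] D. Abramovich, J. Denef and K. Karu, *Weak toroidalization over non-closed fields*, Manuscripta Math. 142 (2013).

[AK] D. Abramovich and K. Karu, *Weak semistable reduction in characteristic 0*, Invent. Math. 139 (2000).

[AKMW] D. Abramovich, K. Karu, K. Matsuki and J. Włodarczyk, *Torification and factorization of birational maps*, J. Amer. Math. Soc. 15 (2002).

[Al] P. Aluffi, *Modification systems and integration in their Chow groups*, arXiv:math/0407150.

[ACLM] E. Artal Bartolo, Pi. Cassou-Noguès, I. Luengo and A. Melle Hernández, *The Denef–Loeser zeta function is not a topological invariant*, J. London Math. Soc. 65 (2002).

[Ba] V. Batyrev, *Non-Archimedean integrals and stringy Euler numbers of log-terminal pairs*, J. Eur. Math. Soc. 1 (1999).

[Be] V. Berkovich, *Spectral theory and analytic geometry over non-Archimedean fields*, Amer. Math. Soc., 1990.

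[BJ] S. Boucksom and M. Jonsson, *Tropical and non-Archimedean limits of degenerating families of volume forms*, J. Éc. polytech. Math. 4 (2017).

[CL] R. Cluckers and F. Loeser, *Constructible motivic functions and motivic integration*, Invent. Math. 173 (2008).

[Co] P. Cohen, *Decision procedures for real and $p$-adic fields*, Comm. Pure Appl. Math. 22 (1969).

[De] J. Denef, *$p$-adic semi-algebraic sets and cell decomposition*, J. Reine Angew. Math. 369 (1986).

[DL1] J. Denef and F. Loeser, *Caractéristiques d'Euler–Poincaré, fonctions zêta locales et modifications analytiques*, J. Amer. Math. Soc. 5 (1992).

[DL2] J. Denef and F. Loeser, *Motivic Igusa zeta functions*, J. Algebraic Geom. 7 (1998).

[DDMM] T. Dokchitser, V. Dokchitser, C. Maistret and A. Morgan, *Arithmetic of hyperelliptic curves over local fields*, Math. Ann. 385 (2023).

[FJ] C. Favre and M. Jonsson, *The valuative tree*, Lecture Notes in Math. 1853, Springer, 2004.

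[FLNU] T. de Fernex, E. Lupercio, T. Nevins and B. Uribe, *Stringy Chern classes of singular varieties*, Adv. Math. 208 (2007).

[HK] E. Hrushovski and D. Kazhdan, *Integration in valued fields*, in: Algebraic geometry and number theory, Progr. Math. 253, Birkhäuser, 2006.

[JM] M. Jonsson and M. Mustață, *Valuations and asymptotic invariants for sequences of ideals*, Ann. Inst. Fourier 62 (2012).

[JN] M. Jonsson and J. Nicaise, *Convergence of $p$-adic pluricanonical measures to Lebesgue measures on skeleta in Berkovich spaces*, J. Éc. polytech. Math. 7 (2020).

[Ka] K. Kato, *Logarithmic structures of Fontaine–Illusie*, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989; *Toric singularities*, Amer. J. Math. 116 (1994).

[Ve1] W. Veys, *Monodromy eigenvalues and zeta functions with differential forms*, Adv. Math. 213 (2007).

[Ve2] W. Veys, *Introduction to the monodromy conjecture*, arXiv:2403.03343.
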